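\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title[Prescribing Ergodic Measures]{Prescribing the Ergodic Measures of Minimal
Interval Exchanges and Shifts of Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{nnthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assume}[lem]{Assumption}

\begin{document}

\begin{abstract}
Theorems of Katok, Veech and Boshernitzan say that a minimal interval exchange,
or more generally a minimal shift of linear complexity, has finitely many
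ergodic measures. We show that finiteness is the only restriction on which
measure-preserving systems may occur together. Any finite list of aperiodic
ergodic interval exchanges is, up to isomorphism, the complete list of ergodic
measures of one minimal interval exchange, which may be taken topologically
mixing. In particular, the Jewett--Krieger theorem holds within this class: an
aperiodic ergodic exchange of $d$ intervals is isomorphic to a uniquely ergodic
exchange of at most $d+10$ intervals. The same realization theorem holds for
minimal shifts of linear complexity. The main tool is a surgery that swaps two
Rokhlin towers without changing the number of exchanged intervals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Results}

An \emph{interval exchange} is a bijection of $[0,1)$ that rearranges finitely
many half-open subintervals by translations. A \emph{shift} is a closed
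shift-invariant set $\Omega\subseteq\AAA^\ZZ$, where $\AAA$ is finite, and its
\emph{complexity} $p_\Omega(n)$ is the number of its words of length $n$. Either
kind of system is \emph{minimal} if all forward orbits are dense. The natural
coding of an interval exchange has \emph{linear complexity}, meaning
$p_\Omega(n)=O(n)$.

Minimal interval exchanges need not be uniquely ergodic
\cite{Ve69,Sat,KN,Kea}. The \emph{number} of ergodic probability measures has
been studied in detail.

\begin{nnthm}
\leavevmode
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item \textup{(Katok \cite{Kat73}, Veech \cite{Ve78})} A minimal exchange of $d$
intervals has at most $d/2$ ergodic measures.
\item \textup{(Boshernitzan \cite{Bos})} An infinite minimal shift $\Omega$ has
at most $\liminf_n p_\Omega(n)/n$ ergodic measures.
\item \textup{(Damron and Fickenscher \cite{DF1,DF2})} Let $\Omega$ be minimal,
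with $p_\Omega(n+1)-p_\Omega(n)=K\geq4$ for all large $n$. Then $\Omega$ has at
most $K-2$ ergodic measures, and at most $(K+1)/2$ if all of its long bispecial
words are regular.
\end{enumerate}
\end{nnthm}

The first two bounds are sharp; see \cite{Yoc,CK}. This paper concerns the
\emph{isomorphism types} of the measures. We say that a system \emph{realizes} a
finite list of ergodic measure-preserving systems if its ergodic measures can be
matched bijectively with the members of the list so that matched systems are
isomorphic. Which lists are realized by minimal systems in the classes above?

For general minimal Cantor systems there is a complete answer. A single aperiodic
system is realized by the Jewett--Krieger theorem \cite{Jew,Kri}, even in a
topologically mixing model by a theorem of Lehrer \cite{Leh}. Every finite list
of aperiodic systems is realized by Kornfeld and Ormes \cite{KO}; see also
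Downarowicz \cite{Do06,Do08}. These constructions modify a partition infinitely
many times. They do not keep complexity linear, and they do not stay in a
finite-dimensional family of maps.

For interval exchanges, the earlier results known to us concern special
constructions. Ferenczi and Zamboni \cite{FZ} built an exchange of four intervals
that is weakly mixing for one ergodic measure and has rational eigenvalues for
the other. Chaika \cite{Cha} built a minimal, non-uniquely ergodic two-point
extension of a badly approximable rotation, whereas previous examples relied on
good periodic approximation. We show that arbitrary interval exchanges may be
merged into a minimal one, and that any of their measures may be discarded.

\begin{thm}\label{ThmIET}
Let $T_1,\dots,T_m$ be minimal exchanges of $d_1,\dots,d_m$ intervals, and let
$\FFF$ be a non-empty set of ergodic measures of their disjoint union. Then
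$\FFF$ is realized by a minimal exchange of at most
$$ d_1+\dots+d_m+8m+2 $$
intervals. If $24$ more intervals are allowed, it may be taken topologically
mixing.
\end{thm}

\begin{thm}\label{ThmShift}
Let $X_1,\dots,X_m$ be infinite minimal shifts with $\sum_i p_{X_i}(n)\leq Kn$
for all $n\geq1$, and let $\FFF$ be a non-empty set of ergodic measures of their
disjoint union. Then $\FFF$ is realized by a minimal, topologically mixing shift
$\Omega$ with $p_\Omega(n)\leq(34K+334)n$ for all $n\geq1$.
\end{thm}

By an \emph{aperiodic ergodic interval exchange} we mean an interval exchange
together with a non-atomic ergodic measure.

\begin{cor}\label{CorMain}
\leavevmode
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item Every aperiodic ergodic exchange of $d$ intervals is isomorphic to a
minimal, uniquely ergodic exchange of at most $d+10$ intervals, and to a minimal,
uniquely ergodic, topologically mixing exchange of at most $d+34$ intervals.
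\item A non-empty finite list is realized by a minimal interval exchange if and
only if each member is isomorphic to an aperiodic ergodic interval exchange.
\item A non-empty finite list is realized by an infinite minimal shift of linear
complexity if and only if each member is isomorphic to an ergodic measure of such
a shift. In particular, each such measure has a minimal, uniquely ergodic model
of linear complexity.
\end{enumerate}
\end{cor}

No Diophantine condition is imposed, and the members of the list need not be
related. For instance, any $k$ irrational rotations are realized by a minimal
exchange of at most $10k+2$ intervals, while the Katok--Veech bound shows that
$2k$ are needed. One may equally prescribe self-similar exchanges coming from
unrelated pseudo-Anosov maps. It also follows that no isomorphism invariant of
an ergodic measure of a minimal interval exchange can tell whether other ergodic
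measures exist. Codings of minimal interval exchanges have eventually constant
complexity growth, so all of these examples belong to the class studied in
\cite{DF1}.

\subsection{Outline of paper}

In Section \ref{SecDef} we place the given systems side by side with one
auxiliary rotation. The resulting non-minimal system never changes. We change
only its \emph{code}, the rule that assigns letters to points. Section
\ref{SecTowers} contains three lemmas on long orbit segments.

In Section \ref{SecMoves} we define a \emph{move}. It replaces the name of a
tower typical for one measure with a word typical for another. We show that if
enough moves are available, then a sequence of them converges to a minimal shift
that retains exactly the chosen measures.

Section \ref{SecIET} constructs moves for interval exchanges. A swap of two
towers would ordinarily create new discontinuities. We prevent this by keeping
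two \emph{slits} between each given system and the rotation, and by pairing their
ends differently at each move. Approximation by non-minimal exchanges goes back
to Veech \cite{Ve69}, and gluing along slits is standard for translation
surfaces. The closest precedents for our re-pairing are the step cocycles with
four discontinuities over a rotation in \cite{Mer,Cha}, where the two sheets are
copies of a single rotation.

Moves for shifts are constructed in Section \ref{SecShift}. The main theorems are
proved in Section \ref{SecProof}, and Section \ref{SecFuture} lists questions
that we leave open.

\section{Definitions}\label{SecDef}

\subsection{Interval Exchanges}

Interval exchanges are right-continuous, and $f(y-)$ denotes a left limit. The
\emph{natural coding} records which exchanged interval contains each point of an
orbit. We use the following standard facts; see \cite{Via}. A non-empty cylinder
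of the natural coding is a half-open interval. For a fixed permutation, the
length of each cylinder is a continuous function of the length vector, with zero
lengths allowed. If there are no periodic points, then cylinders shrink to
points. If $B$ is the set of left endpoints of the intervals exchanged by $S$,
then $p(n)=\#\bigcup_{0\leq t<n}S^{-t}B$. The increments of this function are
non-increasing, and hence eventually constant.

A map $S$ is \emph{topologically mixing} if for all non-empty open $U,V$ we have
$S^nU\cap V\neq\emptyset$ for all large $n$. Chaika and Fickenscher \cite{CF}
proved that a residual set of exchanges with permutation $(4321)$ is
topologically mixing. As minimality is also residual, there is a minimal,
topologically mixing exchange of four intervals. We need this only for the
assertions about mixing.

\subsection{The Underlying System}

We treat both theorems at once for as long as possible.

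\begin{assume}\label{ASSUMPTION}
The system $(Y,T)$ is a disjoint union of minimal \emph{components}
$X_0,X_1,\dots,X_m$, and one of the following holds.
\begin{itemize}
\item[(I)] $T$ is an interval exchange of $Y=[0,1)$, each $X_j$ is a half-open
interval, and $T$ acts on $X_0$ as a rescaled rotation by $\alpha$.
\item[(S)] The $X_j$ are infinite shifts on disjoint alphabets, $X_0$ is the
Sturmian shift of angle $\alpha$, and $p_Y(n)\leq Kn$ for all $n\geq1$.
\end{itemize}
Moreover, no number $\exp(2\pi\sqrt{-1}\,k\alpha)$ with $k\in\ZZ\setminus\{0\}$
is an eigenvalue of an ergodic measure on $X_1\cup\dots\cup X_m$.
\end{assume}

The set $\EEE$ of ergodic measures of $T$ is finite, and its members are
non-atomic. Thus the last condition excludes only countably many $\alpha$. We
write $X(\mu)$ for the component carrying $\mu\in\EEE$, and $\lambda$ for the
unique invariant measure on $X_0$. A \emph{basic set} is a non-empty half-open
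interval in case (I) and a non-empty cylinder in case (S). A \emph{step function}
is one that is constant on each member of a finite partition into basic sets. By
minimality, an invariant measure on $X_j$ gives positive mass to every basic
subset of $X_j$. We abbreviate $T^ty$ to $y_t$.

\subsection{Codes}

For $P:Y\to\AAA$ with $\AAA$ finite, the \emph{$P$-name} of $y$ is
$(P(y_t))_{t\in\ZZ}$. A \emph{code} is a step function $P$ whose names separate
points. A \emph{$P$-word} is a finite subword of a $P$-name. Let $\LLL_n(P)$ be
the set of $P$-words of length $n$, and let $\LLL_n(P,X_j)$ be the set of those
that are read in $X_j$.

For an invariant measure $\eta$, let $\eta_P(w)$ be the measure of the set of
points whose $P$-name shows the word $w$ at time $0$. For a word $u$, let
$f_u(w)$ be the number of occurrences of $w$ in $u$, divided by $|u|$. We compare
such functions using $\|f\|_\ell=\max_{1\leq|w|\leq\ell}|f(w)|$. Note that
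\begin{equation}\label{EqLip}
\|\eta_P-\eta_{P'}\|_\ell\leq\ell\,\eta\{P\neq P'\}.
\end{equation}

\section{Orbit Segments and Towers}\label{SecTowers}

\begin{lem}\label{LemLimits}
Consider orbit segments of $T$ whose lengths tend to infinity. Along a
subsequence, their frequencies of visits to all basic sets converge to the values
of an invariant probability measure. The same holds for $T\times T$ and products
of basic sets.
\end{lem}

\begin{proof}
In case (S) this follows from compactness. In case (I), take a weak limit of the
empirical measures on the closed interval or square. For each $n$, the
displacements $|y_t-y|$ with $1\leq t\leq n$ take finitely many values, none of
them zero. So a short enough interval is visited at most once in any $n$ steps,
and the marginals of the limit are non-atomic. The boundaries of the sets in
question and the discontinuities of the map are therefore null. This gives both
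convergence and invariance.
\end{proof}

We will use two consequences. Given a basic subset of $X_j$, every long enough
orbit segment in $X_j$ meets it. Given a code $P$ and $r\in\NN$, every long
enough $P$-word $u$ satisfies $\|f_u-\eta_P\|_r\leq1/r$ for some invariant
probability measure $\eta$.

\begin{lem}\label{LemHub}
Let $1\leq i\leq m$, and let $A\subseteq X_i$ and $A'\subseteq X_0$ be basic
sets. There is $N$ such that for all $x\in X_i$ and $z\in X_0$, some
$0\leq t<N$ satisfies $x_t\in A$ and $z_t\in A'$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{LemLimits} yields an invariant probability measure on
$X_i\times X_0$ for which $A\times A'$ is null. Its marginals are $\lambda$ and a
convex combination $\eta$ of ergodic measures on $X_i$. The conditional
expectation, given the first coordinate, of a non-constant eigenfunction of
$(X_0,\lambda)$ satisfies the same eigenvalue equation on $(X_i,\eta)$. It
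vanishes by the choice of $\alpha$. Since eigenfunctions span $L^2(\lambda)$, the
measure is $\eta\times\lambda$. But this gives positive mass to $A\times A'$.
\end{proof}

A \emph{tower} of height $n$ with base $J$ is a union of pairwise disjoint
\emph{levels} $T^tJ$, $0\leq t<n$.

\begin{lem}\label{LemTypical}
Let $\mu\in\EEE$. Consider a sequence of towers $R$ whose heights tend to
infinity and whose $\mu$-measures are bounded away from $0$. Suppose that each
step function is constant on all but a bounded number of levels of each tower.
Then $\mu(R)^{-1}\int_R\phi\,d\mu\to\int\phi\,d\mu$ for every real step function
$\phi$, and $\eta(R)\to0$ for every $\eta\in\EEE\setminus\{\mu\}$.
\end{lem}

\begin{proof}
The functions $g=\mathbf 1_R/\mu(R)$ are uniformly bounded, and
$\|g\circ T-g\|_{L^1(\mu)}\leq2/n$ if $R$ has height $n$. Any weak limit is
invariant and so equals $1$. This proves the first claim. By the hypothesis on
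levels, the average of $\phi$ along any orbit segment running from the base of
$R$ to its top also tends to $\int\phi\,d\mu$. If $\eta(R)$ were bounded away
from $0$ along a subsequence, these averages would tend to $\int\phi\,d\eta$ as
well, forcing $\eta=\mu$.
\end{proof}

\section{Moves}\label{SecMoves}

\subsection{Definition}

We will work with families of objects called \emph{states}. Each state has a code
$P$, with values in an alphabet common to the family, and non-negative integers
$s_1,\dots,s_m$. Informally, $s_i$ is a length of time for which an orbit in
$X_i$ and an orbit in $X_0$ travel together.

\begin{defn}\label{DefMove}
Fix a state, an index $1\leq i\leq m$, and $\mu,\nu\in\EEE$ with
$\{X(\mu),X(\nu)\}=\{X_0,X_i\}$. Fix also $\ell\in\NN$ and $\eps>0$. A
\emph{move of $\mu$ toward $\nu$}, of \emph{weight} $\theta\in[0,1]$, is a
passage to a state with code $P'$ and integers $s_j'$ such that the following
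hold.
\begin{enumerate}\renewcommand{\theenumi}{M\arabic{enumi}}
\item\label{M1} $P'=P$ outside $X_0\cup X_i$. For all $j$,
$\LLL_\ell(P',X_j)\supseteq\LLL_\ell(P,X_j)$. Also
$\LLL_\ell(P',X(\mu))\supseteq\LLL_\ell(P,X(\nu))$.
\item\label{M2} Each $P'$-word of length $q\leq\ell$ is a concatenation of at
most two $P$-words, and is a $P$-word if $q\leq s_i$. Also $s_i'\geq\ell$, and
$s_j'=s_j$ for $j\neq i$.
\item\label{M3} $\mu\{P'\neq P\}\leq\theta+\eps$, and $\eta\{P'\neq P\}\leq\eps$
for all $\eta\in\EEE\setminus\{\mu\}$.
\item\label{M4} $\|\mu_{P'}-(1-\theta)\mu_P-\theta\nu_P\|_\ell\leq\eps$.
\end{enumerate}
A non-empty family of states is \emph{flexible} if there is $\kappa>0$ such that,
for all choices of the data above, the family admits both a \emph{thin} move
($\theta=0$) and a \emph{thick} move ($\theta\geq\kappa$).
\end{defn}

It is essential that $\kappa$ does not depend on the state. A move for given
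$\ell$ and $\eps$ is also a move for smaller $\ell$ and larger $\eps$.

\subsection{Passing to the Limit}

\begin{prop}\label{PropLimit}
Suppose a flexible family is given. Let $\FFF\subseteq\EEE\setminus\{\lambda\}$
be non-empty, and let $\bar\mu$ be the average of its members. There are states
with codes $P_1,P_2,\dots$ and a minimal shift $\Omega$ such that:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item for each $n$, the set of words of length $n$ in $\Omega$ equals
$\LLL_n(P_j)$ for all large $j$;
\item $P_j$ converges $\bar\mu$-almost everywhere to some $P_\infty$, and the map
$\Phi$ sending a point to its $P_\infty$-name is an isomorphism from
$(Y,\bar\mu)$ to $(\Omega,\Phi_*\bar\mu)$;
\item the ergodic measures of $\Omega$ are exactly the $\Phi_*\mu$ with
$\mu\in\FFF$.
\end{enumerate}
In particular $\Omega$ realizes $\FFF$. If two of $X_1,\dots,X_m$ are
topologically mixing, then $\Omega$ may be taken topologically mixing.
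\end{prop}

\begin{proof}
Fix $\mu^*\in\FFF$ and start from any state. We make moves in rounds
$r=1,2,\dots$. In round $r$ every move has $\ell>r$, and the values of $\eps$ sum
to at most $1/(4r^2)$. Choose $k_r$ with $(1-\kappa)^{k_r}\leq1/r$. Round $r$
consists of three steps.
\begin{enumerate}
\item Make $k_r$ thick moves of $\lambda$ toward $\mu^*$.
\item For each $\mu\in\EEE\setminus(\FFF\cup\{\lambda\})$, make $k_r$ thick moves
of $\mu$ toward $\lambda$.
\item For each $i\geq1$, make a thin move of $\lambda$ toward a measure on $X_i$.
Then, for each $i\geq1$, make a thin move of a measure on $X_i$ toward $\lambda$.
\end{enumerate}
Let $Q_r$ be the code at the end of the round.

By \eqref{EqLip}, (\ref{M3}) and (\ref{M4}), a thick move of $\mu$ toward $\nu$
gives
$$ \|\mu_{P'}-\nu_{P'}\|_r\leq(1-\kappa)\|\mu_P-\nu_P\|_r+2r\eps. $$
Any move other than a thick move of $\eta$ changes $\eta_P$ by at most $r\eps$ in
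this norm. Therefore
\begin{equation}\label{EqCollapse}
\|\mu_{Q_r}-\mu^*_{Q_r}\|_r\leq 3/r\quad\mbox{for all }\mu\in\EEE\setminus\FFF.
\end{equation}

Let $r\geq2$. From the start of round $r$ onward, all $s_i$ are at least $r$. By
(\ref{M1}) and (\ref{M2}), the set of words of length $r$ no longer changes; call
it $\LLL_r$. These sets form the language of a shift $\Omega$, and (i) holds. By
step (3) and (\ref{M1}), every component reads all of $\LLL_r$ under $Q_r$ and
under every later code.

At the end of each round $r\geq2$ we impose the following conditions on all later
moves.
\begin{itemize}
\item[(a)] Choose $N_r\geq r^2$ so that each $u\in\LLL_{N_r}(Q_r)$ contains every
word of $\LLL_r$ and satisfies $\|f_u-\eta_{Q_r}\|_r\leq1/r$ for some invariant
$\eta$. Require $\ell\geq\ell_r:=2^mrN_r$.
\item[(b)] Let $A_1,A_2,\dots$ be a fixed dense sequence in the measure algebra
of $\bar\mu$. Since $Q_r$-names separate points, there is $g_r\geq r$ such that
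each of $A_1,\dots,A_r$ is within $1/r$ of a set determined by the $Q_r$-name on
$[-g_r,g_r]$. Require that the later values of $\eps$ sum to at most $1/(rg_r)$.
\end{itemize}
Only finitely many conditions are in force at any move. We meet them by taking
$\ell$ large and $\eps$ less than half of each remaining allowance.

We now prove (ii). No member of $\FFF$ is ever moved by a thick move. By
(\ref{M3}) and the Borel--Cantelli lemma, $P_\infty$ exists, and
\begin{equation}\label{EqTail}
\mu\{P_\infty\neq Q_r\}\leq\frac1{rg_r}\quad\mbox{for all }\mu\in\FFF.
\end{equation}
Almost every $P_\infty$-name lies in $\Omega$ by (i). By (b) and \eqref{EqTail},
each of $A_1,\dots,A_r$ is within $4/r$ of a set determined by the
$P_\infty$-name. Thus $P_\infty$ generates modulo $\bar\mu$, and $\Phi$ is an
isomorphism. In particular, the measures $\Phi_*\mu$, $\mu\in\FFF$, are ergodic
and distinct.

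Next consider a word $u$ of $\Omega$ of length $\ell_r$. By (\ref{M2}) and (a),
among the moves with index $i$ made after round $r$, only the first can create
words of length at most $\ell_r$. So $u$ is a concatenation of at most $2^m$
$Q_r$-words. Apart from at most $\ell_r/r$ letters, it is therefore tiled by
$Q_r$-words of length $N_r$. It follows that $u$ contains every word of $\LLL_r$,
and so $\Omega$ is minimal.

By the same tiling, together with (a), \eqref{EqCollapse} and \eqref{EqTail},
$f_u$ lies within $O(1/r)$ of the convex hull of
$\{\mu_{P_\infty}:\mu\in\FFF\}$ in the norm $\|\cdot\|_r$. If $\omega$ is an
invariant probability measure on $\Omega$ and $|w|\leq r$, then
$$ \omega([w])=\sum_{|u|=\ell_r}\omega([u])f_u(w)+O(r/\ell_r). $$
Letting $r\to\infty$ shows that $\omega$ is a convex combination of the
$\Phi_*\mu$, $\mu\in\FFF$. This proves (iii).

Finally, suppose that two of $X_1,\dots,X_m$ are topologically mixing. Each reads
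all of $\LLL_r$ under $Q_r$. Hence there is $n_r$ such that $P=Q_r$ satisfies:
\begin{itemize}
\item[($*_r$)] for all $u,v\in\LLL_r$ and $n\geq n_r$, some $P$-word of length
$n$ begins with $u$ and ends with $v$.
\end{itemize}
Each later move preserves ($*_r$) if its $\ell$ is large enough. Indeed, one of
the two mixing components, say $W$, is not involved in the move. It reads all of
$\LLL_r$, so it supplies the required words for all $n$ beyond a threshold that
is known before the move. These words survive because $P'=P$ on $W$. If $\ell$
exceeds the threshold, the shorter words survive by (\ref{M1}). We add this to
the conditions on $\ell$. By (i), the language of $\Omega$ then satisfies ($*_r$)
for all $r\geq2$, and $\Omega$ is topologically mixing.
\end{proof}

\section{Moves for Interval Exchanges}\label{SecIET}

In this section we are in case (I). Let $B$ be the set of left endpoints of the
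intervals exchanged by $T$. It contains $0$, $T^{-1}0$ and the left endpoints of
the components. A point is \emph{regular} if its two-sided orbit avoids $B$. All
but countably many points are regular.

\subsection{Slits}

A \emph{slit} of index $i\geq1$ is a triple $(x,z,[a,b])$, where $x\in X_i$ and
$z\in X_0$ are regular and $a<b$ are integers. Its \emph{length} is $b-a$. Its
\emph{points} are $x_t,z_t$ for $a\leq t\leq b$, its \emph{initial points} are
$x_a,z_a$, and its \emph{ends} are $x_a,z_a,x_b,z_b$.

A \emph{configuration} consists of two slits of each index $1,\dots,m$, with no
point belonging to two slits. Let $\rho$ be the product, over all of its slits,
of the transpositions
$$ (x_t\ \ z_t),\qquad a<t\leq b. $$
Let $M$ be the union of $B$ with the set of all ends. Its size is always
$$ D=\#B+8m. $$

Cut $Y$ into half-open pieces at any finite set containing the support of $\rho$.
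Reassemble them by the following rule:
\begin{equation}\label{EqRule}
\mbox{the piece beginning at $y>0$ directly follows the piece ending at
$\rho(y)$.}
\end{equation}
The configuration is \emph{admissible} if this arranges all the pieces in a
single chain, starting with the piece that begins at $0$. Extra cuts have no
effect on this. The chain defines a linear order $\prec$ on $Y$, and laying out
the pieces in this order defines a piecewise translation $h:Y\to[0,1)$ with
$h(y)=h(\rho(y)-)$ for $y>0$. Set
$$ P(y)=\#\{y'\in M:y'\preceq y\}\in\{1,\dots,D\}. $$
This is a step function whose discontinuities lie in $B$ or among the points of
the slits. Moreover,
\begin{equation}\label{EqLeft}
P(y)=P(\rho(y)-)\quad\mbox{for all }y\notin M.
\end{equation}

\begin{lem}\label{LemIsIET}
For an admissible configuration, $S=hTh^{-1}$ is an exchange of the $D$ intervals
with left endpoints $h(M)$, and the $P$-name of $y$ is the natural coding of
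$h(y)$. In particular, $P$ is a code.
\end{lem}

\begin{proof}
The map $S$ is a right-continuous piecewise translation, so we need only check
that it is left-continuous at $h(y)$ for $y\notin M$. For such $y$, the point
$\rho y$ is not in $B$, the point $Ty$ is not $0$, and $T\rho y=\rho Ty$ by the
definition of $\rho$. Hence
$$ S(h(y)-)=h((T\rho y)-)=h((\rho Ty)-)=h(Ty)=S(h(y)). $$
Names separate points because $S$ has no periodic points.
\end{proof}

\begin{defn}
A \emph{state} is an admissible configuration in which the $4m$ orbits carrying
the slits are distinct. Its code is $P$, and $s_i$ is the smaller of the lengths
of its two slits of index $i$.
\end{defn}

States exist. Choose regular points $u_i<u_i'$ in $X_i$ and
$v_1<v_1'<\dots<v_m<v_m'$ in $X_0$, all on distinct orbits. Take the slits of
length one whose transpositions are $(u_i\ v_i)$ and $(u_i'\ v_i')$. Then
\eqref{EqRule} gives the usual order with $[u_i,u_i')$ and $[v_i,v_i')$
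interchanged for each $i$.

\subsection{Sliding Slits}

\begin{lem}\label{LemSlide}
Fix a state with code $P$, an index $i$, $\ell\in\NN$ and $\eps>0$. There are
$\delta>0$, $N'\in\NN$ and a finite union $U\subseteq X_0\cup X_i$ of basic sets,
with $\eta(U)<\eps$ for all $\eta\in\EEE$, for which the following holds. Replace
the two slits of index $i$ by slits of the same respective lengths, moving each
initial point by less than $\delta$. Then the result is an admissible
configuration, and its code $P^\circ$ satisfies:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $P^\circ=P$ outside $U$;
\item $\LLL_\ell(P^\circ,X_j)=\LLL_\ell(P,X_j)$ for all $j$;
\item each word of $\LLL_{N'}(P^\circ,X_j)$ contains every word of
$\LLL_\ell(P,X_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the union of $B$ and the points of the slits, and let
$F=\{1\}\cup\bigcup_{0\leq t<\ell}T^{-t}G$. Take $\delta$ so small that the
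points of $F$ are more than $3\delta$ apart. Since the initial points are
regular, we may also assume that each power of $T$ carrying an initial point into
$F$ is a translation on the $2\delta$-neighborhood of that point. Let $U$ be the
union of the intervals $[y-\delta,y+\delta)$ over the points $y$ of the two
slits. It has small measure for small $\delta$.

The four orbits being moved are distinct from one another, from the orbits of the
other slits and from the orbits of $B$. Thus the replacement moves each point of
$F$ by a well-defined amount less than $\delta$, and gives a set $F^\circ$
ordered in the same way. So \eqref{EqRule} arranges the pieces cut out by $G$ and
by its replacement in the same way. This proves admissibility and (i).

The first $\ell$ letters of the $P$-name are constant on each interval cut out by
$F$, and likewise for $P^\circ$ and $F^\circ$. Two corresponding intervals both
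contain the points of the first that are farther than $\delta$ from $F$. These
points avoid $U$ at times $0,\dots,\ell-1$, so their two names agree at those
times. This proves (ii). They also form an interval that does not depend on the
replacement and is met by every long enough orbit segment in its component. This
proves (iii).
\end{proof}

\subsection{Swapping Towers}

Sliding will let us place both slits of index $i$ on one orbit of $T\times T$.
Their ends then occur at four times $a<b<c<e$. The next lemma joins $a$ to $e$
and $b$ to $c$, and moves the second slit across a pair of towers.

\begin{lem}\label{LemSwap}
Consider an admissible configuration with code $P^\circ$ whose slits of index $i$
are $(x,z,[a,b])$ and $(x,z,[c,e])$, where $c-b\geq\ell$. Let $x'>x$ and $z'>z$
be regular. Suppose that for $a-\ell\leq t\leq e+\ell$ the map $T^t$ is a
translation on $[x,x']$ and on $[z,z']$. Suppose also that the resulting closed
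intervals are pairwise disjoint and contain no point of $B$ or of a slit of
another index. Put $I_t=[x_t,x_t')$ and $J_t=[z_t,z_t')$, and let
$E=\bigcup_{b\leq t\leq c}(I_t\cup J_t)$.

Then replacing the two slits by $(x,z,[a,e])$ and $(x',z',[b,c])$ gives an
admissible configuration. Its code $P'$ equals $P^\circ$ outside $E$, and
\begin{equation}\label{EqSwap}
P'=P^\circ(z_t-)\mbox{ on }I_t,\qquad P'=P^\circ(x_t-)\mbox{ on }J_t
\qquad(a<t<e).
\end{equation}
Each $P'$-word of length $q\leq\ell$ is a concatenation of at most two
$P^\circ$-words, and is a $P^\circ$-word if $q\leq\min\{b-a,e-c\}$.
\end{lem}

\begin{proof}
We mark the old objects by $\circ$ and the new ones by a prime. We have
$$ \rho'=\rho^\circ\prod_{b<t\leq c}(x_t\ \ z_t)(x_t'\ \ z_t'), $$
and $\rho^\circ$ fixes every point in the displayed transpositions. So for
$b<t\leq c$, the old chain has $I_t$ between the piece ending at $x_t$ and the
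piece beginning at $x_t'$, and similarly for $J_t$. Interchange $I_t$ and $J_t$
in the chain for each such $t$. The result is a single chain that obeys
\eqref{EqRule} for $\rho'$. Hence the new configuration is admissible, and the
orders $\prec^\circ$ and $\prec'$ agree outside $E$.

The set $M'$ is obtained from $M^\circ$ by replacing $x_b,z_b,x_c,z_c$ with
$x_b',z_b',x_c',z_c'$, and it is disjoint from $E$. In the old order, $I_b$ is an
interval beginning at $x_b$ and directly followed by $x_b'$. Thus for
$y\notin E$,
$$ x_b\preceq^\circ y\iff x_b'\preceq^\circ y\iff x_b'\preceq' y. $$
The same holds for the other three replaced ends, and so $P'(y)=P^\circ(y)$.

For $a<t<e$ we have $x_t\notin M'$ and $\rho'(x_t)=z_t$. Points just to the left
of $z_t$ are outside $E$. So \eqref{EqLeft} gives
$P'(x_t)=P'(z_t-)=P^\circ(z_t-)$. Both codes are constant on each $I_t$, which
proves the first half of \eqref{EqSwap}. The second half is symmetric.

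An orbit segment of length $q\leq\ell$ that avoids $E$ keeps its name. One that
meets $E$ runs through consecutive intervals $I_t$ or through consecutive
intervals $J_t$; say the former. At times $t\notin[b,c]$ it reads the
$P^\circ$-name of $x$. At times $a<t<e$ it reads the $P^\circ$-name of a point
just to the left of $z$. Since $c-b\geq\ell$, it leaves $[b,c]$ on at most one
side, so it reads a concatenation of at most two $P^\circ$-words. If
$q\leq\min\{b-a,e-c\}$, then it stays within $a<t<e$ and reads a single
$P^\circ$-word.
\end{proof}

\subsection{Flexibility}

\begin{prop}\label{PropFlexIET}
The family of states is flexible, with $\kappa=1/(2D+6)$.
\end{prop}

\begin{proof}
Fix a state and data $i,\mu,\nu,\ell,\eps$. Apply Lemma \ref{LemSlide} with
$\eps/(3\ell)$ in place of $\eps$ to obtain $\delta$, $N'$ and $U$.

We first find a large tower for $\mu$ by the usual first return argument, as in
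\cite{Kat80}. Take a short basic interval in $X(\mu)$, and cut it at the first
entries of the backward orbits of its endpoints and of the points of $M$. This
gives at most $D+3$ subintervals. Their first return towers partition $X(\mu)$,
and the levels are intervals with no point of $M$ in their interiors. One of
these towers has $\mu$-measure at least $1/(D+3)$. Its height $n$ tends to
infinity as the interval shrinks, since $T$ has no periodic points. Inside the
interior of its base, choose a closed interval $[y,y']$ such that the tower $R$
of height $n$ over $[y,y']$ has
$$ \theta:=\mu(R)\geq\kappa. $$

Next fix a regular point $g\in X(\nu)$ that is generic for $\nu$ and is not on
the orbit of a slit. Given $n$, choose $g'>g$ so close to $g$ that the first $n$
images of $[g,g']$ are disjoint intervals avoiding $M$, with total measure less
than $1/n$ for each $\eta\in\EEE$. By avoiding countably many points, we may
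assume that $y,y',g,g'$ are regular and lie on four distinct orbits, none of
which carries a slit. Of the intervals $[y,y']$ and $[g,g']$, call the one in
$X_i$ $[x,x']$ and the one in $X_0$ $[z,z']$.

Let $H$ be $\ell$ plus the greatest length of a slit. A level of either tower
with $t<n-H$ contains no point of a slit, since otherwise some level would
contain an end. By Lemma \ref{LemHub} there is $N$, independent of $n$, for which
we can choose
$$ a\in[\ell,\ell+N]\quad\mbox{and}\quad c\in[n-3H-N,\,n-3H] $$
so that $x_a,z_a$ are within $\delta$ of the initial points of the first slit of
index $i$, and $x_c,z_c$ are within $\delta$ of those of the second. Define $b$
and $e$ so that $b-a$ and $e-c$ are the lengths of these slits. Then $b$ and
$n-c$ are bounded independently of $n$, and $e+\ell<n-H$.

Slide the two slits to $(x,z,[a,b])$ and $(x,z,[c,e])$, obtaining a code
$P^\circ$. For large $n$, Lemma \ref{LemSwap} applies and gives a state with code
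$P'$. We check that this is a move of weight $\theta$ when $n$ is large.

Property (\ref{M2}) follows from Lemmas \ref{LemSlide}(ii) and \ref{LemSwap},
since $s_i'=c-b\geq\ell$. During the times $b\leq t\leq c$, points just to the
left of $x$ and of $z$ keep their $P^\circ$-names. By \eqref{EqSwap}, each of
these two words is also read under $P'$ in the other component. So (\ref{M1})
follows from Lemma \ref{LemSlide}(iii). The set $\{P'\neq P\}$ lies in the union
of $U$ and the two towers, so (\ref{M3}) follows from Lemma \ref{LemTypical}.

For (\ref{M4}), let $|w|\leq\ell$. Let $\phi$ and $\phi'$ indicate that the
$P$-name and the $P'$-name, respectively, show $w$ at time $0$. The set
$V=\bigcup_{0\leq t<\ell}T^{-t}U$ has measure less than $\eps/3$ for both $\mu$
and $\nu$. On $X(\mu)\setminus(R\cup V)$ we have $\phi'=\phi$. By Lemma
\ref{LemTypical},
$$ \int_R\phi\,d\mu=\theta\mu_P(w)+o(1). $$
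By \eqref{EqSwap} and Lemma \ref{LemSlide}(i), $\phi'=\phi(g_t)$ almost
everywhere on level $t$ of $R$, unless $g_t\in V$ or $t$ is one of a bounded
number of exceptions. Since $g$ is generic for $\nu$,
$$ \Big|\int_R\phi'\,d\mu-\theta\nu_P(w)\Big|\leq\eps/3+o(1). $$
Together these estimates bound the error in (\ref{M4}) by $2\eps/3+o(1)$.

For a thin move, use the same construction but take $y'$ so close to $y$ that $R$
also has measure less than $1/n$ for each $\eta\in\EEE$. Then
$\eta\{P'\neq P\}<\eps/\ell$ for all $\eta\in\EEE$ when $n$ is large. This gives
(\ref{M3}) with $\theta=0$, and (\ref{M4}) follows from \eqref{EqLip}.
\end{proof}

\section{Moves for Shifts}\label{SecShift}

In this section we are in case (S). Here we may simply overwrite part of a tower.
To keep the complexity linear, the base must be a cylinder whose length is
comparable to the height. The following lemma, a relative of the density
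estimates in \cite{Bos}, supplies such towers.

\begin{lem}\label{LemWord}
For each $\mu\in\EEE$ there are arbitrarily long words $w$ with least period at
least $|w|/4$ and with $\mu([w])\geq1/(2K|w|)$.
\end{lem}

\begin{proof}
Let $L$ be a large multiple of $4$. Call a word of $Y$ of length $L$
\emph{periodic} if its least period is at most $L/4$. If the other words of
length $L$ have total measure at least $1/2$, then one of them has measure at
least $1/(2KL)$ and we may take it as $w$.

Suppose instead that the periodic words have total measure at least $1/2$. The
\emph{root} of a periodic word is its prefix whose length is the least period.
Group the periodic words into classes by their roots, up to cyclic permutation.
For each class, follow an occurrence of one of its words to the right until the
period fails. It does fail, because $Y$ has no periodic points. For
$L/2\leq j<L$, consider the word of length $L$ that begins $j$ letters before the
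failure. By the Fine--Wilf theorem, its first $L/2$ letters determine the period
and the class. The whole word then determines $j$. So there are at most
$p_Y(L)/(L/2)\leq2K$ classes.

Some class thus has measure at least $1/(4K)$. Its number of words is at most the
length of its roots, so one of its roots $u$ has $\mu([uu])\geq1/(4K|u|)$. The
word $w=uu$ has least period $|u|$. Finally $|u|\to\infty$ as $L\to\infty$, again
because $Y$ has no periodic points.
\end{proof}

\begin{defn}
A \emph{state} consists of a code $P$ with values in the alphabet of $Y$ and of
integers $s_1,\dots,s_m\geq0$. We require that for each $i$ some $P$-word
$\sigma_i$ of length $s_i$ is read in both $X_0$ and $X_i$, and that
\begin{equation}\label{EqState}
\#\LLL_q(P)\leq\big(33K+2\,\#\{j:s_j\geq q\}\big)\,q\quad\mbox{for all }q\geq1.
\end{equation}
\end{defn}

The zeroth coordinate, with all $s_i=0$, is a state.

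\begin{prop}\label{PropFlexShift}
The family of states is flexible, with $\kappa=1/(25K)$.
\end{prop}

\begin{proof}
Fix a state and data $i,\mu,\nu,\ell,\eps$. Enlarge $\ell$ so that it exceeds all
$s_j$, so that $P$ depends only on the coordinates in $[-\ell,\ell]$, and so that
the sets $\LLL_\ell(P,X_j)$ are pairwise disjoint. The last is possible by
compactness, as names separate points.

Take a long word $w$ from Lemma \ref{LemWord} for $\mu$, and put
$n=\lfloor|w|/4\rfloor$. Visits to $[w]$ are at least $n$ steps apart. Choose
$x\in[w]$. For $\ell\leq t<n$, the letter $P(x_t)$ does not depend on this
choice. Let $z$ be a fixed generic point for $\nu$. By Lemma \ref{LemHub}, the
times at which $\sigma_i$ begins in the $P$-names of both $x$ and $z$ have gaps
bounded by some $N$ independent of $w$. Choose two such times $b$ and $c$ with
$b\in[n/3,n/3+N]$. For a thick move take $c\in[2n/3-N,2n/3]$, and for a thin move
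take $c-b\in[\sqrt n,\sqrt n+N]$. Define
$$ P'=P(z_t)\mbox{ on }T^t[w]\mbox{ for }b\leq t<c,\qquad
P'=P\mbox{ elsewhere}, $$
and set $s_i'=\ell$. Thus one block of the name is overwritten after each visit
to $[w]$. In what follows $n$ is large.

We first check that $P'$ is a code. In the $P'$-name of $y\in X(\mu)$, mark the
times at which a word of $\LLL_\ell(P,X(\nu))$ begins. Such a word must meet an
overwritten block. So the marked set is the union of the sets $t+F$ over the
times $t$ with $y_t\in[w]$, where $F$ is a fixed non-empty set of diameter less
than $n/2$. These times are at least $n$ apart, so they can be recovered from the
marked set. We can then restore the $P$-name of $y$. Also, the $P'$-name of $y$
contains words of $\LLL_\ell(P,X(\mu))$, and names from other components do not.

Next we check the properties of a move. The $P'$-name of $x$ contains a long
$P$-word of $X(\mu)$ at times $\ell\leq t<b$ and a long $P$-word of $X(\nu)$ at
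times $b\leq t<c$. This gives (\ref{M1}). In particular the words $\sigma_j$,
$j\neq i$, remain available, and any word of $\LLL_\ell(P,X(\nu))$ serves as the
new $\sigma_i$. Property (\ref{M2}) holds because $c-b>\ell$ and because the
$P$-names of $x$ and $z$ agree on $[b,b+s_i)$ and on $[c,c+s_i)$.

Let $R=\bigcup_{b\leq t<c}T^t[w]$. For a thin move, every invariant probability
measure gives $R$ mass at most $(c-b)/n\to0$, which yields (\ref{M3}) and
(\ref{M4}). For a thick move, $\theta=\mu(R)\geq(c-b)/(2K|w|)\geq\kappa$. Any
step function is constant on the levels of $R$ for large $n$, so Lemma
\ref{LemTypical} applies and gives (\ref{M3}). It also shows that the
distribution of $P$-words of length at most $\ell$ on $R$ tends to $\mu_P$. That
of $P'$-words on $R$ tends to $\nu_P$, since $z$ is generic. Outside $R$ and the
$\ell$ levels before it, these words are unchanged. This gives (\ref{M4}).

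It remains to verify \eqref{EqState}. The code $P'$ depends only on the
coordinates in $[-|w|,|w|]$, and $|w|\leq4n+3$. So for $q>n/4$,
$$ \#\LLL_q(P')\leq K(q+8n+6)\leq33Kq. $$
Let $q\leq n/4$. A window of length $q$ that meets an overwritten block lies
within the times $[\ell,n)$ after the corresponding visit to $[w]$, where the
$P'$-name is fixed. It can show a new word only if it straddles one of the two
boundaries of the block. Hence
$$ \#\LLL_q(P')\leq\#\LLL_q(P)+2q. $$
If $q>\ell$, the right side is at most $p_Y(q+2\ell)+2q\leq33Kq$. If
$s_i<q\leq\ell$, then $\#\{j:s_j\geq q\}$ has increased by one, which absorbs the
term $2q$. If $q\leq s_i$, there are no new words.
\end{proof}

\section{Proof of Main Theorems}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmShift}]
Write the $X_i$ on disjoint alphabets. Add two copies of the natural coding of a
minimal, topologically mixing exchange of four intervals, each of complexity at
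most $4n$. Then add a Sturmian shift $X_0$ as in Assumption \ref{ASSUMPTION}. We
are in case (S), with $K+10$ and $m+2$ in place of $K$ and $m$. Propositions
\ref{PropFlexShift} and \ref{PropLimit} give a minimal, topologically mixing
shift $\Omega$ that realizes $\FFF$. Since $2m\leq\sum_ip_{X_i}(1)\leq K$,
Proposition \ref{PropLimit}(i) and \eqref{EqState} give
$$ p_\Omega(n)\leq\big(33(K+10)+2(m+2)\big)n\leq(34K+334)n. $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIET}]
Rescale the $T_i$ and a suitable rotation, and place them side by side. We are in
case (I), with $D=\sum_id_i+2+8m$. For the mixing statement, first add two copies
of a minimal, topologically mixing exchange of four intervals. This increases $D$
by $2(4+8)=24$. Propositions \ref{PropFlexIET} and \ref{PropLimit} give codes
$P_j\to P_\infty$ and a minimal shift $\Omega$ that realizes $\FFF$. We must show
that $\Omega$ comes from an interval exchange.

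By Lemma \ref{LemIsIET}, $P_j$ is the natural coding of an exchange of $D$
intervals that is conjugate to $T$. Let $\pi_j$ be its permutation. Transport
$\bar\mu$ to this exchange, and use the distribution function of the transported
measure as a new coordinate. We find that the law of the $P_j$-name under
$\bar\mu$ is the law, under Lebesgue measure, of the natural coding of the
exchange with permutation $\pi_j$ and lengths $\bar\mu\{P_j=k\}$,
$1\leq k\leq D$.

Pass to a subsequence on which $\pi_j=\pi$ is constant. Let $S$ be the exchange
with permutation $\pi$ and lengths $\bar\mu\{P_\infty=k\}$. By continuity of the
lengths of cylinders, the natural coding of $S$ has law $\Phi_*\bar\mu$.
Non-empty cylinders of $S$ have positive length, and $\Phi_*\bar\mu$ has full
support in the minimal shift $\Omega$. So $S$ and $\Omega$ have the same
language.

The minimal shift $\Omega$ carries a non-atomic measure and so has no periodic
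points. Hence $S$ has none, its coding is injective, and every open interval
contains a non-empty cylinder. Therefore $S$ is minimal, and it is topologically
mixing if $\Omega$ is. The coding sends distinct ergodic measures of $S$ to
distinct ergodic measures of $\Omega$, so $S$ has at most $\#\FFF$ of them. On
the other hand, $S$ with Lebesgue measure is isomorphic to $(Y,\bar\mu,T)$, whose
ergodic components are the members of $\FFF$. Thus $S$ realizes $\FFF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
The distribution function of a non-atomic ergodic measure of an exchange of $d$
intervals is an isomorphism onto an exchange of at most $d$ intervals for which
Lebesgue measure is ergodic. The latter is minimal, because every interval
exchange splits into finitely many periodic and minimal components, each a finite
union of intervals. So (i) is Theorem \ref{ThmIET} with $m=1$ and $\#\FFF=1$. For
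sufficiency in (ii) and (iii), apply Theorem \ref{ThmIET} or \ref{ThmShift} with
one component for each member of the list. Necessity is immediate.
\end{proof}

\section{Further Work}\label{SecFuture}

We have not tried to optimize the constants. For $k$ arbitrary rotations, the
least number of intervals that always suffices lies between $2k$ and $10k+2$. It
would be interesting to know whether it is $2k+O(1)$, and whether any extra
intervals are needed for unique ergodicity in Corollary \ref{CorMain}(i). We also
do not claim that the exchanges in Theorem \ref{ThmIET} satisfy the infinite
distinct orbit condition.

Shifts with eventually constant complexity growth lie between the two classes
treated here. For these, Theorem \ref{ThmShift} gives a model of linear
complexity, but overwriting creates new bispecial words and need not keep the
growth constant. We do not know whether the realization theorem holds within that
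class. Finally, the slits of Section \ref{SecIET} have a direct meaning on
translation surfaces, and we expect a version of Theorem \ref{ThmIET} for
translation flows.

\end{document}
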